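\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short construction of $\hbar$-adic quantum\\[3pt] vertex algebras and their modules}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li proved that an $\hbar$-adically (quasi-)compatible set of fields on a topologically free $\C[[\hbar]]$-module $W$ generates an $\hbar$-adic nonlocal vertex algebra for which $W$ is a (quasi) module. We give a short proof from the definitions. A product of compatible fields is treated as a fraction, one power of $\hbar$ at a time, and the theorem is read off from the substitution $x=y+z$ in such fractions. The same substitution yields Li's construction of $\hbar$-adic weak quantum vertex algebras from $\S$-local sets. That construction has a spanning hypothesis, and we show by an example that the hypothesis cannot be omitted.
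\end{abstract}

\section{Introduction}

The quantum vertex operator algebras of Etingof and Kazhdan \cite{ek} are deformations of vertex algebras over $\C[[\hbar]]$ in which associativity is kept and locality is twisted by a braiding. Li \cite{li-h} placed them in the wider classes of $\hbar$-adic nonlocal vertex algebras and $\hbar$-adic weak quantum vertex algebras. His main theorem \cite[Theorem 4.16]{li-h} states that an $\hbar$-adically quasi-compatible set $U$ of fields on $W$ generates an $\hbar$-adic nonlocal vertex algebra $\gen U$, with $W$ a faithful quasi module. For compatible $U$, the space $W$ is a module. From this he derived two existence theorems \cite[Theorems 4.17 and 4.24]{li-h}, modelled on those of \cite{fkrw} and \cite{mp}, and applied the second to a double Yangian. The construction remains in use; see \cite{kl} and \cite{kong}.

The proof in \cite{li-h} has two layers. The first is the corresponding theorem for vector spaces, which is the subject of \cite[Section 2]{li-n}. The second applies that theorem to every quotient $W/\hbar^nW$, builds the products as inverse limits, takes a maximal submodule by Zorn's lemma, and follows each property through saturation and completion. For $\S$-local sets it also draws on further results of \cite{li-n} about $\S$-locality and skew symmetry. We know of no other proof.

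The proof below has one layer and quotes no earlier result. Compatibility means that each $\hbar$-coefficient of a product $a^1(x_1)\cdots a^r(x_r)$ lies in a certain module of fractions $F(X)$. The substitution $x=y+z$ is defined on the whole of $F(X)$, and Li's product of fields is its two-variable case. Lemma \ref{lsub} says that substituting in a long product multiplies two adjacent fields. Products of compatible fields are then compatible because substitution takes fractions to fractions, and weak associativity compares two substitutions in one fraction. Saturation and completion cost nothing, because $F(X)[[\hbar]]$ is already saturated and complete. Finally, $\S$-locality becomes an equality of fractions, and equalities survive substitution. No maximal subspace, inverse system, Jacobi identity or skew symmetry is needed.

Several ingredients are not new. The notions of compatibility and the product $Y_\E$ are Li's \cite{li-g,li-n,li-h}, and his compatibility was motivated by Borcherds \cite{bo}. Viewing products and iterates as expansions of one function goes back at least to \cite{fhl}; for noncommutative algebras see \cite{hu}. The closest earlier argument is \cite[Section 2]{li-n}. It contains a preservation result for compatibility, which Lemma \ref{lsub} sharpens to an identity, and the factorization used in Lemma \ref{lassoc}. The use of the maps $\phi$ and $\psi$ in Theorem \ref{texist} follows \cite{li-h}. Our contribution is to make substitution a single map on fractions, applied coefficientwise in $\hbar$, and to obtain all the statements from it.

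One point needs care. The abstract and introduction of \cite{li-h} assert that every $\hbar$-adically $\S$-local set generates an $\hbar$-adic weak quantum vertex algebra. The numbered results that give this conclusion \cite[Proposition 3.12 and Theorem 4.24]{li-h} assume in addition that iterated products of the generators span the algebra $\hbar$-adically. We prove the assertion under that hypothesis. Without it the assertion is false: there is an $\S$-local set $U$ such that no $\hbar$-adic weak quantum vertex algebra lies between $U$ and $\gen U$.

Section 2 fixes the definitions and Section 3 contains three lemmas. In Section 4 we prove the main theorem, then its $\S$-local companion and the two existence theorems. Section 5 gives the counterexample, on which nothing else depends.

\section{$\hbar$-adic nonlocal vertex algebras and compatible sets}

We recall the definitions of \cite{li-h} and restate two of them in terms of fractions.

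Vector spaces are over $\C$, and $N((x_1,\dots,x_r))=N[[x_1,\dots,x_r]][x_1^{-1},\dots,x_r^{-1}]$. When $f(x\pm y)$ is read as a series, it is expanded in nonnegative powers of $y$. Let $W=M[[\hbar]]$ be a topologically free $\C[[\hbar]]$-module. A \emph{field} on $W$ is an element of
\[
\E_\hbar(W)=\E(M)[[\hbar]],\qquad\text{where }\E(M)=\Hom(M,M((x))).
\]
Equivalently, it is a series $a(x)=\sum_{m\in\Z} a_mx^{-m-1}$ of $\C[[\hbar]]$-linear operators such that $a_mw\to0$ as $m\to\infty$ for all $w\in W$.

The sign $\equiv$ denotes congruence of all coefficients modulo $\hbar^n$. When working modulo $\hbar^n$, we say that a series lies in a space if its coefficients of $1,\hbar,\dots,\hbar^{n-1}$ do. A sum $\sum_i\hbar^{n_i}t_i$ with $n_i\ge0$ is \emph{convergent} if each value of $n_i$ occurs only finitely often. The \emph{$\hbar$-adic span} of a set consists of the convergent sums in which the $t_i$ are scalar multiples of its elements.

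\begin{de}
An \emph{$\hbar$-adic nonlocal vertex algebra} is a topologically free module $V$ with a vector $\vac$ and a $\C[[\hbar]]$-linear map $Y\colon V\to\E_\hbar(V)$ such that $Y(\vac,x)=1$, $Y(v,x)\vac\in v+xV[[x]]$, and \emph{weak associativity} holds: for $u,v,w\in V$ and $n\ge1$ there is $l\ge0$ with
\begin{equation}\label{eassoc}
(x_0+x_2)^lY(u,x_0+x_2)Y(v,x_2)w\equiv(x_0+x_2)^lY(Y(u,x_0)v,x_2)w .
\end{equation}
A \emph{$V$-module} is a topologically free module $W$ with a $\C[[\hbar]]$-linear map $Y_W\colon V\to\E_\hbar(W)$ satisfying $Y_W(\vac,x)=1_W$ and the analogue of \eqref{eassoc} for $w\in W$. For a \emph{quasi module}, any nonzero polynomial in $x_0,x_2$ may replace $(x_0+x_2)^l$.
\end{de}

\begin{de}
A set $U$ of fields is \emph{$\S$-local} if for all $a,b\in U$ there is a convergent sum $\sum_i\hbar^{n_i}b^i\otimes a^i\otimes f_i$, with $a^i,b^i\in U$ and $f_i\in\C((t))$, such that for every $n$ and some $k$,
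\begin{equation}\label{eS}
(x_1-x_2)^ka(x_1)b(x_2)\equiv(x_1-x_2)^k\sum_i\hbar^{n_i}f_i(x_2-x_1)\,b^i(x_2)a^i(x_1).
\end{equation}
An \emph{$\hbar$-adic weak quantum vertex algebra} is an $\hbar$-adic nonlocal vertex algebra $V$ for which $\{Y(v,x)\mid v\in V\}$ is $\S$-local.
\end{de}

Let $X=\{x_1,\dots,x_r\}$. We use two multiplicative sets $\Pi(X)\subset\C[X]$. In the \emph{ordinary case}, $\Pi(X)$ is generated by the nonzero constants and the differences $x_i-x_j$, $i\ne j$. In the \emph{quasi case}, it is generated by the nonzero polynomials involving at most two variables. Put
\[
E(X)=\Hom(M,M((x_1,\dots,x_r))),\quad F(X)=\Pi(X)^{-1}E(X),\quad R(X)=\Pi(X)^{-1}\C[[X]].
\]
Then $F(X)$ is an $R(X)$-module, and $F(x)=\E(M)$ for a single variable $x$. These spaces do not depend on the order of the variables. Given an order, $E(X)$ lies in
\[
L(X)=\Hom(M,M((x_1))\cdots((x_r))),
\]
which is a vector space over $\C((x_1))\cdots((x_r))$. The inclusion therefore extends to an embedding $F(X)\to L(X)$, called \emph{expansion}.

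\begin{de}
A \emph{word} is a finite sequence $A=(a^1,\dots,a^r)$ of fields. It is \emph{$\Pi$-compatible} if the product $A(X)=a^1(x_1)\cdots a^r(x_r)\in L(X)[[\hbar]]$ is the expansion of an element of $F(X)[[\hbar]]$. We denote that element by $[A(X)]$. A set is $\Pi$-compatible if all words in it are. We say \emph{compatible} in the ordinary case and \emph{quasi-compatible} in the quasi case.
\end{de}

Thus the condition is that, modulo each $\hbar^n$, some $P\in\Pi(X)$ multiplies $A(X)$ into $E(X)$. For $r\ge2$ every $P\in \Pi(X)$ divides a product $\prod_{i<j}p(x_i,x_j)$ with $p\in\Pi(x,y)$, so this is \cite[Definition 4.8]{li-h}. We omit Li's qualifier ``$\hbar$-adically'' here and for $\S$-locality.

Take distinct $x,y\in X$ and put $X'=X\setminus\{x\}$. By Taylor's formula, the substitution $x=y+z$ maps $E(X)$ to $E(X')[[z]]$ and $\C[[X]]$ to $\C[[X']][[z]]$. For $P\in\Pi(X)$, the lowest nonzero $z$-coefficient of $P|_{x=y+z}$ lies in $\Pi(X')$, as one sees on generators. Hence $P|_{x=y+z}$ is a unit of $R(X')((z))$, and the substitution extends uniquely to maps
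\[
R(X)\to R(X')((z)),\qquad F(X)\to F(X')((z)),\qquad f\mapsto f|_{x=y+z},
\]
which respect sums and products. We apply them to each coefficient of $\hbar$.

\begin{de}
For a $\Pi$-compatible word $(a,b)$, set
\[
Y_\E(a,z)b=\sum_{m\in\Z}a_{(m)}b\;z^{-m-1}=[a(x_1)b(x)]\big|_{x_1=x+z}\ \in\ \E(M)((z))[[\hbar]].
\]
\end{de}

Modulo $\hbar^n$ this is $p(x+z,x)^{-1}\bigl(p(x_1,x)a(x_1)b(x)\bigr)|_{x_1=x+z}$ for a suitable $p$, so it is the product of \cite[Definitions 4.2 and 4.11]{li-h}.

\section{Technical lemmas}

Either choice of $\Pi$ is allowed in this section. We suppress the variables of the outer words $A$ and $B$, which may be empty.

\begin{lem}\label{lsub}
If the words $(a,b)$ and $(A,a,b,B)$ are $\Pi$-compatible, then so is each word $(A,a_{(m)}b,B)$, and
\[
[A\,a(x)b(y)\,B]\big|_{x=y+z}=\sum_{m\in\Z}[A\,(a_{(m)}b)(y)\,B]\,z^{-m-1}.
\]
\end{lem}

\begin{proof}
Work modulo $\hbar^n$ and abbreviate $|_{x=y+z}$ to $|$. Choose $p\in\Pi(x,y)$ with $\varphi=p\,a(x)b(y)\in E(x,y)$, and $P\in\Pi(X)$ with $\Phi=P\cdot A\varphi B\in E(X)$. As a series in the variables of $A$ and $B$, the product $A\varphi B$ has its coefficients in $E(x,y)$. So Taylor's formula can be applied to it directly, and gives $A\,\varphi|\,B$. Therefore
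\[
(Pp)|\cdot[A\,a(x)b(y)\,B]|=\Phi|=P|\cdot A\,\varphi|\,B=(Pp)|\cdot A\,(Y_\E(a,z)b)(y)\,B
\]
after expansion in $L(X')((z))$. The polynomial $(Pp)|$ is a nonzero scalar for this vector space, and we cancel it. This shows that each $A\,(a_{(m)}b)(y)\,B$ is the expansion of the corresponding coefficient of $[A\,a(x)b(y)\,B]|$.
\end{proof}

Call the replacement of adjacent letters $a,b$ by $a_{(m)}b$ a \emph{contraction}. For a $\Pi$-compatible set $U$, define
\[
U_0=U\cup\{1_W\},\qquad U_{j+1}=U_j\cup\{a_{(m)}b\mid a,b\in U_j,\ m\in\Z\}.
\]
Clearly $U_0$ is $\Pi$-compatible. A word in $U_{j+1}$ comes from a word in $U_j$ by contracting disjoint pairs, so Lemma \ref{lsub} shows inductively that every $U_j$ is defined and $\Pi$-compatible. We call the elements of $\bigcup_jU_j$ \emph{monomials}.

\begin{de}
A submodule $N$ is \emph{saturated} if $\hbar a\in N$ implies $a\in N$. We denote by $\gen U$ the smallest closed saturated $\C[[\hbar]]$-submodule of $\E_\hbar(W)$ that contains the monomials.
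\end{de}

Li saturates the span of the monomials and then completes it. The result is the same, since the closure of a saturated submodule is saturated: if $\hbar a=\lim a^j$, then $a^j$ is eventually divisible by $\hbar$, and $a=\lim a^j/\hbar$. Saturation also gives
\begin{equation}\label{etop}
\gen U\cap\hbar^n\E_\hbar(W)=\hbar^n\gen U .
\end{equation}

\begin{lem}\label{lext}
Let $N'$ be a closed saturated submodule of a topologically free module $N$. If a $\C[[\hbar]]$-multilinear map $\gen U^r\to N$ sends all words of monomials into $N'$, then its image lies in $N'$.
\end{lem}

\begin{proof}
By \eqref{etop} the map is continuous in each argument. When all arguments but one are fixed, the preimage of $N'$ is therefore a closed saturated submodule of $\E_\hbar(W)$. If it contains the monomials, it is $\gen U$. Apply this to each argument in turn.
\end{proof}

\begin{lem}\label{lassoc}
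For $f\in F(x_1,x_2,x)$, put
\[
f'(z_1,z_2)=f|_{x_2=x+z_2}|_{x_1=x+z_1},\qquad f''(z_0,z_2)=f|_{x_1=x_2+z_0}|_{x_2=x+z_2}.
\]
Then $(z_0+z_2)^kf'(z_0+z_2,z_2)=(z_0+z_2)^kf''(z_0,z_2)$ for some $k\ge0$.
\end{lem}

\begin{proof}
Write $f=\Phi/\bigl(p(x_1,x_2)p(x_1,x)p(x_2,x)\bigr)$ with $\Phi\in E(x_1,x_2,x)$, and factor $p(x,y)=(x-y)^kq(x,y)$ with $q(x,x)\ne0$. When $x_i=x+z_i$, the denominator becomes $(z_1-z_2)^kz_1^kz_2^k$ times a unit of $\C((x))[[z_1,z_2]]$. Let $G\in\E(M)[[z_1,z_2]]$ be $\Phi(x+z_1,x+z_2,x)$ divided by this unit. Then
\[
(z_1-z_2)^kz_1^kz_2^k\,f'=G(z_1,z_2),\qquad z_0^k(z_0+z_2)^kz_2^k\,f''=G(z_0+z_2,z_2).
\]
Put $z_1=z_0+z_2$ in the first equation, compare with the second, and cancel $z_0^kz_2^k$.
\end{proof}

\section{The construction of $\hbar$-adic nonlocal and weak quantum vertex algebras}

We begin with Li's main theorem.

\begin{thm}\label{tmain}
Let $U\subset\E_\hbar(W)$ be quasi-compatible. Then $V=\gen U$ is saturated, topologically free, quasi-compatible and closed under the products $a_{(m)}b$. The triple $(V,Y_\E,1_W)$ is an $\hbar$-adic nonlocal vertex algebra, and $Y_W(a,z)=a(z)$ makes $W$ a faithful quasi $V$-module. If $U$ is compatible, then $V$ is compatible and $W$ is a $V$-module.

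Every closed saturated subalgebra of $\E_\hbar(W)$ containing $U$ contains $V$. If $U$ is a maximal quasi-compatible submodule, then $V=U$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lext} to the map $A\mapsto A(X)$ and the submodule $F(X)[[\hbar]]$ of $L(X)[[\hbar]]$. This shows that $V$ is $\Pi$-compatible whenever $U$ is. Applied to $(a,b)\mapsto a_{(m)}b$ and $V\subset\E_\hbar(W)$, the lemma shows that $V$ is closed under products. Since $V$ is a closed submodule of $\E_\hbar(W)$, we have $V=V^0[[\hbar]]$ for any vector space complement $V^0$ of $\hbar V$ in $V$.

By \eqref{etop}, the axioms may be checked modulo $\hbar^n\E_\hbar(W)$. By definition $a_{(m)}b\to0$ as $m\to\infty$, while $Y_\E(1_W,z)a=a$ and $Y_\E(a,z)1_W=a(x+z)$. For $f=[a(x_1)b(x_2)c(x)]$, Lemma \ref{lsub} gives
\[
f'=Y_\E(a,z_1)Y_\E(b,z_2)c,\qquad f''=Y_\E(Y_\E(a,z_0)b,z_2)c.
\]
So weak associativity is Lemma \ref{lassoc} for the first $n$ coefficients of $f$ in $\hbar$.

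Let $a,b\in V$ and $w\in W$. Modulo $\hbar^n$, choose $p\in\Pi(x_1,x_2)$ with $p\,a(x_1)b(x_2)\in E(x_1,x_2)$, and then $l$ such that $x_1^lp\,a(x_1)b(x_2)w$ has no negative powers of $x_1$. Setting $x_1=x_0+x_2$ in this series gives the same result whether we expand in powers of $x_2$ or of $x_0$. That is,
\[
(x_0+x_2)^lp(x_0+x_2,x_2)\bigl(a(x_0+x_2)b(x_2)w-(Y_\E(a,x_0)b)(x_2)w\bigr)\equiv0 .
\]
Thus $W$ is a quasi module, and it is evidently faithful. In the ordinary case $p(x_0+x_2,x_2)$ is a monomial in $x_0$ and can be cancelled.

Finally, a subalgebra containing $U$ contains the monomials, and $V$ is a quasi-compatible submodule containing $U$. This gives the last two assertions.
\end{proof}

From now on $\Pi$ is ordinary, and $\Delta=\prod_{i<j}(x_i-x_j)$.

\begin{lem}\label{lmove}
Let $A$ be a word in an $\S$-local set $U$, and let $x_j\in X$. Modulo $\hbar^n$ and for large $k$, the series $\Delta^kA(X)$ is a finite $\C[[X,\hbar]]$-linear combination of products of fields of $U$ in which the variable $x_j$ comes last. Consequently $U$ is compatible.
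\end{lem}

\begin{proof}
For large $k$, the finitely many coefficients $(x_1-x_2)^kf_i(x_2-x_1)$ in \eqref{eS} with $n_i<n$ are power series. The relation remains true when other fields are placed on either side, so we can use it repeatedly to move $x_j$ to the right end. It follows that $\Delta^kA(X)w$ has only finitely many negative powers of $x_j$, for each $w\in M$. As $j$ is arbitrary, $\Delta^kA(X)$ lies in $E(X)$ modulo $\hbar^n$ for large $k$.
\end{proof}

Within a compatible set, multiplication by a high power of $\Delta$, modulo each $\hbar^n$, shows that \eqref{eS} is equivalent to the equality of fractions
\begin{equation}\label{eSF}
[A\,a(x_1)b(x_2)\,B]=\sum_i\hbar^{n_i}f_i(x_2-x_1)\,[A\,b^i(x_2)a^i(x_1)\,B]
\end{equation}
for empty $A$ and $B$, and that it implies this equality for all words $A$ and $B$.

\begin{thm}\label{tS}
Let $U\subset\E_\hbar(W)$ be $\S$-local. Then $V=\gen U$ is an $\hbar$-adic nonlocal vertex algebra with $W$ as a faithful module. Its $\S$-locality axiom holds for all $u,v$ in the $\hbar$-adic span of the monomials. In particular, if the monomials span $V$ $\hbar$-adically, then $V$ is an $\hbar$-adic weak quantum vertex algebra.
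\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lmove} and Theorem \ref{tmain}.

For disjoint ordered sets of variables $X_1,X_2$, let $\T(X_1,X_2)$ be the $\hbar$-adic span of the fractions $g\,[B(X_2)A(X_1)]$, where $A,B$ are words in $V$ and $g$ is a product of factors $f(y-x)$ with $f\in\C((t))$, $x\in X_1$, $y\in X_2$. We claim that
\[
[A(X_1)B(X_2)]\in\T(X_1,X_2)\qquad\text{for nonempty words $A,B$ of monomials.}
\]
For words in the $\S$-local set $U_0$, move each variable of $X_1$ past each variable of $X_2$ by \eqref{eSF}. It remains to see that the claim survives a contraction in $A$ or $B$. Substitute $x=x'+z$, where $x,x'$ are consecutive in $X_1$; the case of $X_2$ is the same. Each $g$ becomes a power series in $z$ whose coefficients are finite sums of products of the same kind. By Lemma \ref{lsub}, each fraction $[\cdots a(x)b(x')\cdots]$ becomes $\sum_m[\cdots(a_{(m)}b)(x')\cdots]z^{-m-1}$, and $a_{(m)}b\to0$ in $V$. So taking a coefficient of $z$ maps $\T(X_1,X_2)$ into $\T(X_1\setminus\{x\},X_2)$. It also performs the contraction in $[A(X_1)B(X_2)]$, which proves the claim.

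Let $u,v$ lie in the $\hbar$-adic span of the monomials. The claim for one-letter words gives a convergent sum
\[
[u(x_1)v(x_2)]=\sum_i\hbar^{n_i}f_i(x_2-x_1)[v^i(x_2)u^i(x_1)],\qquad u^i,v^i\in V .
\]
Work modulo $\hbar^n$. Choose $k$ so that $(x_1-x_2)^ku(x_1)v(x_2)\in E(x_1,x_2)$, and so that $h_i(t)=(-t)^kf_i(t)$ is a power series whenever $n_i<n$. For every $c\in V$, \eqref{eSF} gives
\begin{equation}\label{ethree}
(x_1-x_2)^k[u(x_1)v(x_2)c(x)]\equiv\sum_i\hbar^{n_i}h_i(x_2-x_1)[v^i(x_2)u^i(x_1)c(x)].
\end{equation}
This fraction needs no factor $x_1-x_2$ in its denominator. Indeed, put
\[
\Phi=(x_1-x)^l(x_2-x)^l(x_1-x_2)^ku(x_1)v(x_2)c(x),
\]
with $l$ so large that $(x_1-x_2)^l\Phi\in E(x_1,x_2,x)$. We have $\Phi w\in M((x_1,x_2))((x))$ for $w\in M$, and multiplication by $x_1-x_2$ does not change the lowest power of $x_1$ or of $x_2$ in an element of $M((x_1,x_2))$. Hence $\Phi\in E(x_1,x_2,x)$.

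The substitutions $x_1=x+z_1$ and $x_2=x+z_2$ in \eqref{ethree} therefore give $(z_1z_2)^{-l}\Phi(x+z_1,x+z_2,x)$ in either order. Substitute first for $x_2$ on the left, and first for $x_1$ on the right. By Lemma \ref{lsub},
\[
(z_1-z_2)^kY_\E(u,z_1)Y_\E(v,z_2)c\equiv\sum_i\hbar^{n_i}h_i(z_2-z_1)Y_\E(v^i,z_2)Y_\E(u^i,z_1)c .
\]
Since $k$ does not depend on $c$, this is $\S$-locality, by \eqref{etop}.
\end{proof}

\begin{rem}\label{rclassical}
If the fields of $U$ do not involve $\hbar$, then $\gen U=H[[\hbar]]$, where $H$ is the $\C$-span of the monomials. Setting $\hbar=0$ in Theorems \ref{tmain} and \ref{tS} recovers the theorems for vector spaces, \cite[Theorems 2.19 and 5.8]{li-n}.
\end{rem}

Cases (a) and (b) of the next result are Theorems 4.17 and 4.24 of \cite{li-h}.

\begin{thm}\label{texist}
Let $V$ be topologically free, $\vac\in V$ and $U\subset V$. For each $u\in U$ let a field $u(x)=\sum_mu_mx^{-m-1}$ on $V$ be given, with $u(x)\vac\in u+xV[[x]]$. Assume one of the following for the set $U(x)$ of these fields:
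\begin{itemize}
\item[\rm(a)] it is compatible, and some $\C[[\hbar]]$-linear operator $\D$ on $V$ satisfies $\D\vac=0$ and $[\D,u(x)]=\frac d{dx}u(x)$ for $u\in U$;
\item[\rm(b)] it is $\S$-local.
\end{itemize}
Assume also that the vectors $u^1_{m_1}\cdots u^r_{m_r}\vac$, with $r\ge0$ and $u^i\in U$, span $V$ $\hbar$-adically, and that some $\C[[\hbar]]$-linear map $\psi\colon V\to\gen{U(x)}$ satisfies
\[
\psi(\vac)=1_V,\qquad\psi(u_mv)=u(x)_{(m)}\psi(v)\qquad(u\in U,\ v\in V,\ m\in\Z).
\]
Then $V$ has a unique $\hbar$-adic nonlocal vertex algebra structure with vacuum $\vac$ and $Y(u,x)=u(x)$ for $u\in U$. In case {\rm(b)} it is an $\hbar$-adic weak quantum vertex algebra.
\end{thm}

\begin{proof}
Call a word $A$ \emph{regular} if, modulo each $\hbar^n$, the series $\Phi=\Delta^kA(X)\vac$ is a power series for large $k$. Words in $U(x)\cup\{1_V\}$ are regular. In case (b) this follows from Lemma \ref{lmove}. In case (a), $\Phi$ has finitely many negative powers and satisfies $\D\Phi=\sum_j\partial\Phi/\partial x_j$. If the lowest power of $x_j$ in $\Phi$ were negative, a still lower one would occur on the right but not on the left. By Lemma \ref{lsub} contractions preserve regularity, since the Taylor coefficients of a power series are power series. So all words of monomials are regular.

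Define $\phi\colon\E_\hbar(V)\to V$ by $\phi(a)=a_{-1}\vac$. For monomials $a,b$, take $\Phi=(x_1-x_2)^ka(x_1)b(x_2)\vac$. The constant term in $x$ of $z^k(Y_\E(a,z)b)(x)\vac\equiv\Phi(x+z,x)$ is $\Phi(z,0)\equiv z^ka(z)\phi(b)$. Hence
\begin{equation}\label{ephi}
\phi(a_{(m)}b)=a_m\phi(b),
\end{equation}
first for monomials, and then for all $a,b\in\gen{U(x)}$ by Lemma \ref{lext}. It follows that $\phi\psi=1$ on the spanning vectors, and so on $V$. Thus $\psi(V)=\ker(1-\psi\phi)$ is closed and saturated in $\E_\hbar(V)$.

Suppose that all $a_{(m)}$ and $b_{(m)}$ preserve $\psi(V)$, and let $c\in\psi(V)$. By weak associativity, $(z_0+z_2)^lY_\E(Y_\E(a,z_0)b,z_2)c$ vanishes in $Q((z_2))((z_0))$, where $Q$ is the quotient of $\gen{U(x)}$ by $\psi(V)+\hbar^n\gen{U(x)}$. The factor $(z_0+z_2)^l$ can be cancelled there, and $n$ is arbitrary, so all $(a_{(m)}b)_{(j)}$ preserve $\psi(V)$. By induction every monomial $a=a_{(-1)}1_V$ lies in $\psi(V)$. Therefore $\psi(V)=\gen{U(x)}$, and $\psi$ is an isomorphism.

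Transport the structure of Theorem \ref{tmain} to $V$. By \eqref{ephi} it is given by $Y(v,x)=\psi(v)$, and $\psi(u)=\psi(u_{-1}\vac)=u(x)$ for $u\in U$. The monomials span $\psi(V)$ $\hbar$-adically, so Theorem \ref{tS} applies in case (b). Uniqueness holds because, by the same cancellation, \eqref{eassoc} determines $Y(u_mv,x)$ from $Y(u,x)$ and $Y(v,x)$.
\end{proof}

\section{An $\S$-local set that generates no $\hbar$-adic weak quantum vertex algebra}

We show that the spanning hypothesis in Theorem \ref{tS} cannot be dropped, even if $\gen U$ may be replaced by a smaller algebra. The reason is that the axiom $a_{(m)}b\to0$ forces divisions by $\hbar$, and such divisions can destroy $\S$-locality.

Let $\alpha(x)=\sum_{m\ge1}(t_mx^{m-1}+mx^{-m-1}\partial/\partial t_m)$ be the free boson on $B=\C[t_1,t_2,\dots]$, and let $H\subset\E(B)$ be the $\C$-span of the monomials in $\alpha$. The series $\alpha(x_1)\alpha(x_2)-(x_1-x_2)^{-2}$ is symmetric and lies in $E(x_1,x_2)$. Take
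\[
M=\bigoplus_{j\ge1}B\otimes\C[s]^4,\qquad W=M[[\hbar]],
\]
and let $\alpha$ act on every summand. Writing $e_{pq}$ for the matrix units, define fields that act on the $j$-th summand by
\[
a^j=e^{xs}e_{12},\qquad b^j=e^{-xs}(e_{24}+\hbar^je_{13}),\qquad c^j=(\partial^j\alpha)(x)\,e^{xs}e_{34},
\]
and by zero on the others. Put $d=\sum_{j\ge1}\hbar^j(\partial^j\alpha)(x)\,a^j(x)$.

\begin{prop}
The set $U=\{\alpha,d\}\cup\{b^j,c^j\mid j\ge1\}$ is $\S$-local. There is no submodule $V$ with $U\subset V\subset\gen U$ such that $(V,Y_\E,1_W)$ is an $\hbar$-adic weak quantum vertex algebra.
\end{prop}

\begin{proof}
Modulo each $\hbar^n$, the field $\alpha$ is local with every element of $U$. Among the other elements, the only nonzero products of two fields are
\[
d(x_1)b^j(x_2)=\hbar^j(\partial^j\alpha)(x_1)e^{(x_1-x_2)s}e_{14}=b^j(x_2)c^j(x_1).
\]
This identity gives \eqref{eS} for both $(d,b^j)$ and $(b^j,c^j)$. So $U$ is $\S$-local.

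Suppose that $V$ exists. We have $\alpha_{(j+1)}d=(j+1)!\,\hbar^ja^j$, and this must lie in $\hbar V$ for large $j$. Fix such a $j$, so that $\hbar^{j-1}a^j\in V$. Every element of $\gen U$ preserves the summands, and on the $j$-th it has the form
\begin{equation}\label{eform}
\lambda+\mu\,e^{xs}e_{12}+\nu\,e^{-xs}(e_{24}+\hbar^je_{13})+\kappa\,e^{xs}e_{34}+\rho\,e_{14},\qquad\lambda,\mu,\nu,\kappa,\rho\in H[s][[\hbar]].
\end{equation}
Indeed, the elements of $U$ have this form, and the products $Y_\E$ preserve it. The fields \eqref{eform} make up a closed saturated module because the five terms are independent modulo $\hbar$.

Put $t=z_1-z_2$ and consider $(1,4)$-entries on the $j$-th summand. For $u,v$ of the form \eqref{eform}, the entry of $Y_\E(v,z_2)Y_\E(u,z_1)1_W$ modulo $\hbar^j$ has the shape $P+e^{-ts}Q$, with $P,Q$ polynomial in $s$. This is because the only term containing $e^{ts}$ comes from $\hbar^je_{13}e_{34}$. On the other hand, the entry of $Y_\E(\hbar^{j-1}a^j,z_1)Y_\E(b^j,z_2)1_W$ is $\hbar^{j-1}e^{ts}$. Apply $\S$-locality for the pair $(\hbar^{j-1}a^j,b^j)$ to $1_W$, modulo $\hbar^j$, and take the coefficient of $\hbar^{j-1}$. We obtain
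\[
t^ke^{ts}=P+e^{-ts}Q,\qquad P,Q\in H((z_2))((z_1))[s].
\]
For large $N$, the operator $\partial_s^N(\partial_s+t)^N$ kills the right side and multiplies the left side by $(2t^2)^N$. This is a contradiction.
\end{proof}

\end{document}
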